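\documentclass{amsart}
\usepackage{a4wide,amssymb,esint,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Harnack's inequality and space-time Muckenhoupt weights]{Harnack's inequality for parabolic equations with space-time Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

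\begin{abstract}
We study parabolic equations in divergence form whose ellipticity is governed by a weight $w(x,t)$ that satisfies the Muckenhoupt $A_2$ condition only after integration in time. We prove that the intrinsic Harnack inequality holds if and only if $w$ satisfies an explicit scaling condition. This condition is automatic in one and two space dimensions, and in higher dimensions under the corresponding $A_{1+2/n}$ condition. The uniform hypotheses on time slices that go back to Chiarenza and Serapioni are thereby removed, and it may happen that no time slice of $w$ is doubling. The proof replaces weighted Sobolev inequalities by chains of cylinders with a time lag.
\end{abstract}

\maketitle

\section{Introduction}

Degenerate parabolic equations describe diffusion in media whose conductivity may vanish or blow up. We consider
\begin{equation}\label{eq:pde}
\partial_t u-\dive\big(A(x,t)\nabla u\big)=0,
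\end{equation}
where the real measurable matrix $A$ satisfies
\begin{equation}\label{eq:ell}
A(x,t)\xi\cdot\xi\ge\Lambda^{-1}w(x,t)|\xi|^2
\quad\text{and}\quad
|A(x,t)\xi|\le\Lambda w(x,t)|\xi|
\end{equation}
for all $\xi\in\R^n$. For $w=1$, nonnegative solutions satisfy Moser's Harnack inequality \cite{Moser64}. The basic problem is to decide for which weights a scale invariant Harnack inequality survives. We treat this problem for Muckenhoupt weights that depend on both space and time.

In the elliptic case, Fabes, Kenig and Serapioni \cite{FKS} proved that $w\in A_2$ is sufficient. Chiarenza and Serapioni \cite{CS84a} found that the parabolic counterpart is false. In \cite{CS84b} they obtained a Harnack inequality on intrinsic cylinders, whose height is determined by the weight. They assumed that $w(\cdot,t)\in A_{1+2/n}$ uniformly in $t$ and $w(x,\cdot)\in A_2$ uniformly in $x$. Guti\'errez and Wheeden \cite{GW90,GW91} and Fernandes \cite{Fernandes} extended the theory to equations with several weights. For time-dependent weights, these results also rest on weighted Poincar\'e and Sobolev inequalities that hold on almost every time slice with a uniform constant.

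The recent works \cite{AN,Baadi,CFP} allow time-dependent coefficients, but their weights are independent of time. Similarly, the time-dependent Dirichlet forms in \cite{Sturm,LSC} are comparable to a fixed form. Time-dependent degeneracy is allowed in \cite{KK} and, on lattices, in \cite{ACS}, under higher integrability assumptions on both $w$ and $w^{-1}$. To our knowledge, it has remained open whether a Muckenhoupt condition in space and time jointly is enough, with no hypothesis on the individual slices.

Our main theorem answers this question. For a ball $B\subseteq\R^n$ of radius $r_B$, the intrinsic length of a time interval $I$ is
\begin{equation}\label{eq:clock}
\ell_B(I)=\frac1{r_B^2}\int_I\fint_B w\,dx\,dt.
\end{equation}
For $1<q\le2$, we write $w\in\cA_q$ if there is $K\ge1$ such that
\begin{equation}\label{eq:Aq}
\int_I\fint_B w\,dx\,dt\le K\bigg(r_B^2+\int_I\Big(\fint_B w^{-\frac1{q-1}}\,dx\Big)^{1-q}dt\bigg)
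\end{equation}
for all $B$ and $I$. If $w$ is independent of time, this is the $A_q$ condition. In general it follows from the $A_q$ condition over the cylinders $B\times I$ with $\ell_B(I)=1$, and it also follows from a uniform $A_q$ condition on slices. We say that $w$ satisfies the \emph{scaling condition} if there are $K\ge1$ and $0<\beta\le2$ such that
\begin{equation}\label{eq:D}
\ell_B(I)\le K\bigg(1+\Big(\frac{r_{B'}}{r_B}\Big)^{\beta}\ell_{B'}(I)\bigg)
\end{equation}
for all balls $B'\subseteq B$ and all $I$. In other words, intrinsic time passes faster on smaller balls.

\begin{theorem}\label{thm:intro}
Let $w\in\cA_2$. The intrinsic Harnack inequality holds for all equations \eqref{eq:pde}--\eqref{eq:ell} if and only if $w$ satisfies the scaling condition. This is always the case if $n\le2$, or if $n\ge3$ and $w\in\cA_{1+2/n}$.
\end{theorem}

The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:main}, and they include the continuity of solutions. Thus the hypothesis of \cite{CS84b} in the time variable can be dropped, and the hypothesis in the space variable is needed only after integration in time. Example \ref{ex:noslice} gives an admissible weight none of whose time slices is doubling. Example \ref{ex:fail} shows that the exponent $1+2/n$ cannot be increased, and that a Muckenhoupt condition over the standard parabolic cylinders is not sufficient. We do not claim that $\cA_2$ itself is necessary; the $A_2$ condition is not necessary even in the elliptic case \cite{FKS}.

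Our strategy starts from the observation that \eqref{eq:Aq} provides a good time slice in every sufficiently long intrinsic cylinder. Spatial averages of a subsolution can be compared on such a slice, and the equation carries upper bounds for them forward in time. Linking good slices of different scales produces Poincar\'e inequalities with a time lag. Inequalities of this type are used for kinetic equations by Guerand and Mouhot \cite{GM}. The linking is a one-sided form of the telescoping argument in \cite{HK}, and related chains of time-shifted rectangles appear in \cite{KS,LMV}.

There are two main difficulties. First, neither spatial mollification nor Steklov averaging need be bounded on $L^2(w)$, so even the energy inequality requires a proof. This is given in Section \ref{sec:chain}. Second, a cutoff in time produces an unweighted $L^2$ term, which the good slices do not control. In Section \ref{sec:poincare} we handle it by recursively choosing a separate starting time for each small ball. The remaining steps adapt the pointwise iteration of Kilpel\"ainen and Mal\'y \cite{KM}, the logarithmic argument of Moser \cite{Moser60}, and the point selection of Krylov and Safonov \cite{KrS}; see also \cite{DGV}.

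\section{Preliminaries}

We fix the notation and the notion of solution.

\subsection{Basic assumptions}
Balls in $\R^n$ are open, and $\kappa B$ is the ball concentric with $B$ of radius $\kappa r_B$. Time intervals are compact. We abbreviate $f(\cdot,t)$ by $f(t)$ and often omit differentials.

A \emph{weight} is a positive function $w$ with $w,w^{-1}\in L^1_{\mathrm{loc}}(\R^{n+1})$. For convenience, we also require that $\ell_B$ gives infinite length to every half-line. This can be arranged by setting $w=1$ outside a bounded time interval, which preserves \eqref{eq:Aq} and \eqref{eq:D}. We write $\ell_B(s,t)=\ell_B([s,t])$. Given one endpoint, there is exactly one choice of the other that produces a prescribed intrinsic length. By \eqref{eq:clock},
\begin{equation}\label{eq:trivial}
\ell_{B'}(I)\le(r_B/r_{B'})^{n+2}\ell_B(I)\quad\text{whenever }B'\subseteq B.
\end{equation}

Fix an even function $0\le\phi\in C_c^\infty(B(0,1))$ that has integral one and is positive on the closure of $B(0,\frac12)$. Let $\phi_r=r^{-n}\phi(\cdot/r)$. For $B=B(x,r)$ and $U\subseteq\R^{n+1}$, the smooth average and the energy of $f$ are
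\[
f_B(t)=\int f(y,t)\phi_r(x-y)\,dy
\quad\text{and}\quad
e_f(U)=\iint_U w|\nabla f|^2 .
\]

\subsection{Weak solutions}
A \emph{weak solution} in $B\times I$ is a distributional solution $u$ of \eqref{eq:pde} such that
\[
u\in L^\infty(I;L^2(B'))\cap L^1(I;W^{1,1}(B'))
\quad\text{and}\quad
\iint_{B'\times I}w\,(u^2+|\nabla u|^2)<\infty
\]
for every $B'\Subset B$. We always use the representative that is weakly continuous from $I$ to $L^2_{\mathrm{loc}}(B)$. It satisfies
\begin{equation}\label{eq:weak}
\Big[\int u\eta\Big]_s^t=-\int_s^t\!\!\int A\nabla u\cdot\nabla\eta
\end{equation}
for all $\eta\in C_c^\infty(B)$ and all $s<t$ in $I$.

\begin{definition}\label{def:harnack}
Equation \eqref{eq:pde} satisfies the \emph{intrinsic Harnack inequality} with waiting time $T_0$ and constant $H$ if
\[
\esssup_B u(t_1)\le\exp\big(H\ell_B(t_1,t_2)\big)\essinf_B u(t_2)
\]
whenever $t_0<t_1<t_2$, $\ell_B(t_0,t_1)\ge T_0$, $\ell_B(t_1,t_2)\ge T_0$, and $u\ge0$ is a weak solution in $2B\times[t_0,t_2]$.
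\end{definition}

\section{Muckenhoupt classes and the scaling condition}

This section relates \eqref{eq:Aq} to more familiar conditions and proves the necessity part of the main theorem.

\subsection{Basic properties}
Given $1<q\le2$, let $\sigma=1/(q-1)$ and
\[
\lambda_B(I)=\frac1{r_B^2}\int_I\Big(\fint_B w^{-\sigma}\,dx\Big)^{-1/\sigma}dt.
\]
Then \eqref{eq:Aq} reads $\ell_B(I)\le K(1+\lambda_B(I))$. H\"older's inequality gives $\lambda_B\le\ell_B$ and $\cA_q\subseteq\cA_2$.

\begin{proposition}\label{prop:suff}
Each of the following conditions implies that $w\in\cA_q$ with constant $K$.
\begin{enumerate}
\item For almost every $t$, the $A_q$ constant of $w(\cdot,t)$ is at most $K$.
\item Every cylinder $Q=B\times I$ with $\ell_B(I)=1$ satisfies $\fint_Q w\,\big(\fint_Q w^{-\sigma}\big)^{1/\sigma}\le K$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) we have $\ell_B\le K\lambda_B$. In case (ii), Jensen's inequality in time gives $\lambda_B(I)\ge1/K$ when $\ell_B(I)=1$. A general $I$ contains $\lfloor\ell_B(I)\rfloor$ nonoverlapping intervals of this kind, so $\ell_B(I)\le1+K\lambda_B(I)$.
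\end{proof}

\begin{proposition}\label{prop:auto}
Let $q=\min\{2,1+2/n\}$ and let $w\in\cA_q$ with constant $K$. Then $w$ satisfies the scaling condition with constants $2K$ and $\beta=\beta(n,K)$.
\end{proposition}

\begin{proof}
Write $\ell_B'$ and $\lambda_B'$ for the densities of $\ell_B$ and $\lambda_B$. Since $\sigma\ge n/2$, the factor $r_B^{-2}|B|^{1/\sigma}$ is nonincreasing in $r_B$. Hence, for $B'\subseteq B$,
\begin{equation}\label{eq:mono}
\lambda_{B'}'\ge\bigg(\frac{\int_B w^{-\sigma}}{\int_{B'}w^{-\sigma}}\bigg)^{1/\sigma}\lambda_B'\ge\lambda_B'
\end{equation}
wherever $\lambda_B'>0$. Suppose that $r_{B'}\le r_B/2$ and $\lambda_B(I)\ge1$. Then $\ell_B(I)\le2K\lambda_B(I)$, so the times at which $\ell_B'\le4K\lambda_B'$ carry at least half of $\lambda_B(I)$. At such a time, Jensen's inequality on $B\setminus B'$ gives
\[
\int_{B\setminus B'}w^{-\sigma}\ge\frac{|B|}2\Big(2\fint_B w\Big)^{-\sigma}\ge\frac12(8K)^{-\sigma}\int_B w^{-\sigma}.
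\]
Together with \eqref{eq:mono}, this yields $\lambda_{B'}(I)\ge2^\beta\lambda_B(I)$ for some $\beta=\beta(n,K)\in(0,1]$. Iterating through intermediate balls, we obtain
\[
\ell_{B'}(I)\ge\lambda_{B'}(I)\ge\tfrac12(r_B/r_{B'})^\beta\lambda_B(I)
\]
for all $B'\subseteq B$, provided that $\lambda_B(I)\ge1$. Thus $\lambda_B(I)\le1+2(r_{B'}/r_B)^\beta\ell_{B'}(I)$ in all cases, and \eqref{eq:Aq} completes the proof.
\end{proof}

The following consequences of \eqref{eq:D} are immediate.

\begin{lemma}\label{lem:clocks}
Assume \eqref{eq:D} and set $\theta=\min\{1/8,(3K)^{-1/\beta}\}$. Let $B'\subseteq B$.
\begin{enumerate}
\item We have $\ell_B(I)\le K(1+\ell_{B'}(I))$.
\item If $\ell_B(I)\ge2K$, then $\ell_{B'}(I)\ge(r_B/r_{B'})^\beta$.
\item If $r_{B'}\le\theta r_B$, then $\ell_B(I)\le K+\frac13\ell_{B'}(I)$.
\end{enumerate}
\end{lemma}

\subsection{Necessity of the scaling condition}
This direction requires no Muckenhoupt condition.

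\begin{theorem}\label{thm:nec}
If the equation $\partial_tu=\dive(w\nabla u)$ satisfies the intrinsic Harnack inequality, then $w$ satisfies the scaling condition with constants depending only on $n$, $T_0$ and $H$.
\end{theorem}

\begin{proof}
We may assume that $T_0=H\ge1$. Let $B'\subseteq B$ and let $I=[a,b]$ satisfy $\ell_B(I)\ge H$. Define $a_0<a$ and $b<b_1<b_2$ by
\[
\ell_{B'}(a_0,a)=\ell_{B'}(b,b_1)=\ell_B(b_1,b_2)=H.
\]

We first construct a solution. Let $w_k=\min\{\max\{w,1/k\},k\}$. Let $u_k$ solve $\partial_tu_k=\dive(w_k\nabla u_k)$ in $2B\times[a,b_2]$, with zero lateral values and $u_k(a)=\mathbf 1_{2B'}$. Then
\[
0\le u_k\le1,\qquad\int_{2B}u_k(t)\le|2B'|,\qquad\iint w_k|\nabla u_k|^2\le|2B'|.
\]
Extended by $1$ to $2B'\times[a_0,a]$, the function $u_k$ also solves its equation in $2B'\times[a_0,b_2]$. Along a subsequence, $u_k\to u$ weakly-$*$ in $L^\infty$ and $w_k^{1/2}\nabla u_k\to G$ weakly in $L^2$. Since $w_k^{\pm1/2}\to w^{\pm1/2}$ in $L^2_{\mathrm{loc}}$, we get $\nabla u=w^{-1/2}G$ and $w_k\nabla u_k\to w\nabla u$ in distributions. Therefore $u\ge0$ is a weak solution in both cylinders, $u(a)=1$ on $2B'$, and $\int_Bu(b_2)\le|2B'|$.

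Harnack's inequality in $B'$ and then in $B$ gives
\[
e^{-H(\ell_{B'}(I)+H)}\le\essinf_{B'}u(b_1)\le e^{H^2}\essinf_Bu(b_2)\le e^{H^2}(2r_{B'}/r_B)^n.
\]
Consequently there is $\kappa=\kappa(n,H)\in(0,\frac12)$ such that $\ell_{B'}(I)\ge4H$ if $r_{B'}\le\kappa r_B$. Applying this to $\lfloor\ell_B(I)/H\rfloor$ subintervals, we find that $\ell_{B'}(I)\ge2\ell_B(I)$ for such $B'$.

For a general $B'\subseteq B$, choose $k\ge1$ with $\kappa^kr_B\le r_{B'}\le\kappa^{k-1}r_B$, and a ball $B''\subseteq B'$ of radius $\kappa^kr_B$. Iteration and \eqref{eq:trivial} give
\[
2^k\ell_B(I)\le\ell_{B''}(I)\le\kappa^{-n-2}\ell_{B'}(I).
\]
This proves \eqref{eq:D} with $K=\max\{H,\kappa^{-n-2}\}$ and $\beta=\log2/\log(1/\kappa)$, since the case $\ell_B(I)<H$ is trivial.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:noslice}
Let $a>0$, $N(x,t)=|x|+|t|^{1/(2+a)}$ and $w_a=N^{-a}$. We claim that $\fint_Qw_a\le C\inf_Qw_a$ whenever $Q=B\times I$ and $\ell_B(I)=1$. By the dilations $(x,t)\mapsto(rx,r^{2+a}t)$ we may take $r_B=1$, so that $|I|\fint_Qw_a=1$. The bound $w_a\le|t|^{-a/(2+a)}$ gives $|I|\ge c$, and hence $\fint_Qw_a\le C$. This proves the claim when $m=\sup_QN$ is bounded by a fixed constant. We also have $|I|\le m^a$, so $\osc_QN\le2+m^{a/(2+a)}\le m/2$ for large $m$. This settles the remaining case. By Proposition \ref{prop:suff}, $w_a\in\cA_q$ for every $1<q\le2$.

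Now let $a\ge n$, let $(t_k)_{k\ge1}$ be dense in $\R$, and set
\[
w(x,t)=\max\Big\{1,\ \sup_k w_a(x-4ke_1,t-t_k)\Big\}.
\]
On a ball with $r_B<1$ at most one $k$ contributes, and \eqref{eq:Aq} is preserved, with twice the constant, under the maximum of two weights. If $r_B\ge1$, at most $Cr_B$ indices contribute, and $\ell_B(I)\le r_B^{-2}|I|+C\le\lambda_B(I)+C$. Thus $w\in\cA_q$ for every $1<q\le2$, and Theorem \ref{thm:intro} applies. However, for every $t$ the integrals of $w(\cdot,t)$ over $B(4ke_1,1)$ are unbounded in $k$, while $w=1$ on $B((4k+2)e_1,1)$. Hence no time slice is doubling.
\end{example}

\begin{example}\label{ex:fail}
The weight $|x|^2$ belongs to $A_q(\R^n)$ for all $q>1+2/n$. It violates \eqref{eq:D}, because $\ell_{B(0,r)}$ is independent of $r$.

Next, let $n<a<n+2$ and $w=\max\{1,(|x|+|t|^{1/2})^{-a}\}$. This is an $A_1$ weight with respect to the cylinders $B(x,r)\times[t-r^2,t+r^2]$. Take $B=B(0,r)$, $B'=B(re_1/2,r/4)$ and $I=[0,r^{2+a}]$. As $r\to0$, we have $\ell_{B'}(I)\le C$, whereas integration over $|x|<|I|^{1/2}$ gives $\ell_B(I)\ge cr^{a(n-a)/2}\to\infty$. By Theorem \ref{thm:nec}, the intrinsic Harnack inequality fails for both weights.
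\end{example}

\section{Good slices and the chain rule}\label{sec:chain}

From here through Lemma \ref{lem:point}, we assume that $w\in\cA_2$ and that \eqref{eq:D} holds, both with the constant $K$. Constants $C$ and $c$ depend only on $n$, $\Lambda$, $K$ and $\beta$, unless further dependence is indicated.

\subsection{Good slices}
The $\cA_2$ condition is used only through the next lemma.

\begin{lemma}\label{lem:good}
If $\ell_B(I)\ge2K$ and $e_f(B\times I)<\infty$, then the times $t\in I$ with
\[
r_B\fint_B|\nabla f(t)|\le\big(|B|^{-1}e_f(B\times I)\big)^{1/2}
\]
form a set of positive measure.
\end{lemma}

\begin{proof}
By \eqref{eq:Aq} with $q=2$, we have $\lambda_B(I)\ge1$. The Cauchy--Schwarz inequality on each slice gives
\[
\int_I\Big(r_B\fint_B|\nabla f|\Big)^2d\lambda_B\le\int_I\fint_Bw|\nabla f|^2\,dx\,dt=|B|^{-1}e_f(B\times I).\qedhere
\]
\end{proof}

\subsection{The chain rule}
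Below, $\Psi'$ and $\Psi''$ are the almost everywhere derivatives of a convex function. Their values on null sets do not matter, because $\nabla u=0$ almost everywhere on the preimage of a null set.

\begin{theorem}\label{thm:chain}
Let $u$ be a weak solution in $B\times I$, where $\ell_B(I)\ge2K$. Let $\Psi\colon\R\to\R$ be convex, with $\Psi'$ of at most linear growth, and let $0\le\eta\in C_c^\infty(B)$. Then, for all $s<t$ in $I$,
\begin{equation}\label{eq:chain}
\Big[\int\Psi(u)\eta\Big]_s^t+\int_s^t\!\!\int\eta\Psi''(u)A\nabla u\cdot\nabla u
\le-\int_s^t\!\!\int\Psi'(u)A\nabla u\cdot\nabla\eta.
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $\Psi$ is smooth and $\Psi''$ has compact support. Using convolution in space, put $u_\varepsilon=u*\phi_\varepsilon$ and $\zeta_\varepsilon=(\Psi'(u_\varepsilon)\eta)*\phi_\varepsilon$. By \eqref{eq:weak}, $u_\varepsilon$ is absolutely continuous in time, and
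\begin{equation}\label{eq:moll}
\Big[\int\Psi(u_\varepsilon)\eta\Big]_s^t=-\int_s^t\!\!\int A\nabla u\cdot\nabla\zeta_\varepsilon.
\end{equation}
We claim that $\nabla\zeta_\varepsilon$ stays bounded in $L^2(w)$ as $\varepsilon\to0$.

Fix a ball $B'\Subset B$ containing the support of $\eta$. Cover the $\varepsilon$-neighbourhood of this support by balls $D$ of radius $\varepsilon$ such that the balls $3D$ lie in $B'$ and have bounded overlap. For small $\varepsilon$, Lemma \ref{lem:clocks}(ii) gives $\ell_{3D}(I)\ge2K$. For each $D$ we can therefore split $I$ into intervals $J$ with $2K\le\ell_{3D}(J)\le4K$. In particular, $\iint_{3D\times J}w\le C\varepsilon^{n+2}$.

Let $G^2=\varepsilon^{-n-2}e_u(3D\times J)$. Lemma \ref{lem:good} provides $t_*\in J$ with $|\nabla u_\varepsilon(t_*)|\le CG$ on $2D$. Testing \eqref{eq:weak} with the first derivatives of $\phi_\varepsilon(y-\cdot)$, we obtain
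\[
|\nabla u_\varepsilon(y,\tau)-\nabla u_\varepsilon(y,t_*)|\le C\varepsilon^{-n-2}\iint_{3D\times J}w|\nabla u|\le CG
\]
for $(y,\tau)\in2D\times J$. Hence $|\nabla\zeta_\varepsilon|\le C_{\Psi,\eta}(1+G)$ on $D\times J$. Summing over $J$ and $D$ gives
\[
\iint w|\nabla\zeta_\varepsilon|^2\le C_{\Psi,\eta}\iint_{B'\times I}w\,(1+|\nabla u|^2),
\]
which proves the claim.

Since $\nabla\zeta_\varepsilon\to\nabla(\Psi'(u)\eta)$ in $L^1$, the convergence is also weak in $L^2(w)$. Moreover, $w^{-1}A\nabla u\in L^2(B'\times I,w)$, and $u_\varepsilon(\tau)\to u(\tau)$ in $L^2_{\mathrm{loc}}(B)$ for every $\tau\in I$. Thus \eqref{eq:moll} tends to \eqref{eq:chain}, with equality.

For a general $\Psi$, continue it affinely outside $[-k,k]$ and mollify. The resulting functions converge to $\Psi$ locally uniformly, and their first and second derivatives converge almost everywhere. Fatou's lemma for the term containing $\Psi''$ and dominated convergence for the other terms complete the proof.
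\end{proof}

Let $\cC(u)$ be the class of functions $\Psi(u)$ with $\Psi$ convex and Lipschitz. It is closed under composition with nondecreasing convex Lipschitz functions. In the setting of Theorem \ref{thm:chain}, every $f\in\cC(u)$ satisfies
\begin{equation}\label{eq:flux}
\Big[\int f\eta\Big]_s^t\le\Lambda\int_s^t\!\!\int w|\nabla f||\nabla\eta|.
\end{equation}
If $f=\Psi(u)\ge0$, we may take $\Psi\ge0$ and apply \eqref{eq:chain} to $\Psi^2$ and $\eta^2$. Since $(\Psi^2)''\ge2(\Psi')^2$, Young's inequality gives
\begin{equation}\label{eq:cacc}
\Big[\int f^2\eta^2\Big]_s^t+\frac1\Lambda\int_s^t\!\!\int w|\nabla f|^2\eta^2\le C\int_s^t\!\!\int wf^2|\nabla\eta|^2.
\end{equation}

\section{Poincar\'e inequalities with a time lag}\label{sec:poincare}

In this section $u$ is a weak solution in the cylinder under consideration and $f\in\cC(u)$. We bound $f$ at later times by its averages at earlier times. We may assume that the energies on the right-hand sides are finite. From now on, $T=6K$.

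\subsection{Chains of cylinders}
We begin with a single link of a chain.

\begin{lemma}\label{lem:link}
Suppose that $2K\le\ell_B(a,b)\le M$, and let $E^2=r_B^{-n}e_f(B\times[a,b])$. If $B_1,B_2\subseteq B$ have radii at least $\delta r_B$, then
\begin{enumerate}
\item $f_{B_1}(t)\le f_{B_1}(s)+C_{\delta,M}E$ whenever $a\le s\le t\le b$;
\item $f_{B_2}(b)\le f_{B_1}(a)+C_{\delta,M}E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:flux}, the Cauchy--Schwarz inequality and $\iint_{B\times[a,b]}w\le Mr_B^2|B|$. Lemma \ref{lem:good} and the unweighted $L^1$ Poincar\'e inequality give a time $t_*\in[a,b]$ with $|f_{B_2}(t_*)-f_{B_1}(t_*)|\le C_\delta E$. Applying (i) to $B_1$ on $[a,t_*]$ and to $B_2$ on $[t_*,b]$ proves (ii).
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $Q$ be a cylinder, let $U\subseteq Q$ be measurable, and let $\rho>0$ and $k\in\R$. For $(x,t)\in U$, define $\tau<t$ by $\ell_{B(x,\rho)}(\tau,t)=T$. Suppose that
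\[
B(x,\rho)\times[\tau,t]\subseteq Q\quad\text{and}\quad f_{B(x,\rho)}(\tau)\le k
\]
for every $(x,t)\in U$. Then
\[
\iint_Uw(f-k)_+^2\le C\rho^2e_f(Q).
\]
\end{lemma}

\begin{proof}
Fix $(x,t)\in U$. For $j\ge0$, let $\rho_j=\theta^j\rho$ and $B_j=B(x,\rho_j)$, and define $\tau_j$ by $\ell_{B_j}(\tau_j,t)=T$. Lemma \ref{lem:clocks}(iii) gives $\ell_{B_j}(\tau_{j+1},t)\le3K$. Hence $\tau_j<\tau_{j+1}$ and $3K\le\ell_{B_j}(\tau_j,\tau_{j+1})\le T$. Set $E_j(x,t)^2=\rho_j^{-n}e_f(B_j\times[\tau_j,t])$. By Lemma \ref{lem:link},
\[
f_{B_{j+1}}(\tau_{j+1})\le f_{B_j}(\tau_j)+CE_j
\quad\text{and}\quad
f_{B_j}(t)\le f_{B_j}(\tau_j)+CE_j.
\]
Since $f_{B_j}(t)\to f(x,t)$ almost everywhere, we obtain $(f-k)_+\le C\sum_jE_j$ almost everywhere in $U$.

To integrate $E_j^2$, fix $(y,s)\in Q$. If $(y,s)\in B(x,\rho_j)\times[\tau_j,t]$, then $|x-y|<\rho_j$ and $t\ge s$. Moreover, $\ell_{B(y,2\rho_j)}(s,t)\le K(1+T)$ by Lemma \ref{lem:clocks}(i). The integral of $w$ over all such $(x,t)$ is therefore at most $C\rho_j^{n+2}$. Fubini's theorem gives $\iint_UwE_j^2\le C\rho_j^2e_f(Q)$, and the claim follows from Minkowski's inequality.
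\end{proof}

\subsection{An estimate on a prescribed slice}
We now prove an unweighted $L^2$ estimate at a prescribed time, about which the hypotheses on $w$ say nothing. A small ball has many intrinsic time units available, so we can start its estimate in a unit that carries only a small part of the energy.

\begin{theorem}\label{thm:poincare}
If $T\le\ell_B(a,b)\le M$, then
\[
\int_{\frac12B}\big(f(b)-f_B(a)\big)_+^2\le C_M\,e_f(B\times[a,b]).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:link}(i), it suffices to treat $\ell_B(a,b)=T$. Fix $L>0$, and let $\Phi(v)=v_+^2$ for $v\le L$ and $\Phi(v)=2Lv-L^2$ for $v>L$. This function is convex, nondecreasing and Lipschitz, and
\[
\Phi(v)\le\min\{v_+^2,2Lv_+\},\qquad\Phi'(v)\le2v_+,\qquad\Phi(v+v')\le2\Phi(v)+2\Phi(v').
\]
Let $P(\alpha,\gamma)$ be the following statement. For every cylinder $B\times[a,b]$ with $\ell_B(a,b)=T$, every weak solution $u$ in it and every $f\in\cC(u)$ with $e=e_f(B\times[a,b])<\infty$, there is $t\in[a,b]$ such that
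\begin{equation}\label{eq:P}
\int_{\frac12B}\Phi\big(f(t)-f_B(a)\big)\le\alpha e+\gamma(|B|e)^{1/2}.
\end{equation}
Lemma \ref{lem:good}, the $L^1$ Poincar\'e inequality and Lemma \ref{lem:link}(i) show that $P(0,CL)$ holds.

We claim that $P(\alpha,\gamma)$ implies $P(\alpha/2+C_0,\gamma/2)$ with the particular choice $t=b$, where $C_0$ is independent of $L$, $\alpha$ and $\gamma$. Iterating the claim gives \eqref{eq:P} with $t=b$, $\alpha=2C_0$ and $\gamma=0$. The theorem then follows by letting $L\to\infty$.

To prove the claim, choose $a<a_1<a_2<b$ that divide $[a,b]$ into three parts of $\ell_B$-length $2K$. Let $m$ be a positive integer to be fixed, and set $\rho=r_B\min\{1/4,(mT)^{-1/\beta}\}$. By Lemmas \ref{lem:clocks}(ii) and \ref{lem:link}(ii), every ball $D\subseteq B$ of radius $\rho$ satisfies
\begin{equation}\label{eq:long}
\ell_D(a_1,a_2)\ge mT,\qquad\ell_D(a_2,b)\ge mT,
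\end{equation}
and
\begin{equation}\label{eq:level}
f_D(t)\le k:=f_B(a)+C_m(r_B^{-n}e)^{1/2}\quad\text{for all }t\in[a_1,b].
\end{equation}
Thus Lemma \ref{lem:weighted} applies to $U=\frac34B\times[a_2,b]$ and gives
\begin{equation}\label{eq:U}
\iint_Uw(f-k)_+^2\le C\rho^2e.
\end{equation}

Choose balls $D$ of radius $\rho$, centred in $\frac12B$ and with overlap at most $C_n$, such that the balls $\frac14D$ cover $\frac12B$. Let $e_D=e_f(D\times[a,b])$. By \eqref{eq:long}, each $D$ has an interval $[a_D,b_D]\subseteq[a_2,b]$ with
\[
\ell_D(a_D,b_D)=T\quad\text{and}\quad e_f(D\times[a_D,b_D])\le e_D/m.
\]
By $P(\alpha,\gamma)$ and \eqref{eq:level}, there is $t_D\in[a_D,b_D]$ such that
\[
\int_{\frac12D}\Phi\big(f(t_D)-k\big)\le\alpha e_D/m+\gamma(|D|e_D/m)^{1/2}.
\]
We apply \eqref{eq:flux} to $\Phi(f-k)\in\cC(u)$ on $[t_D,b]$, with a cutoff that equals one on $\frac14D$ and is supported in $\frac12D$. This gives
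\[
\int_{\frac14D}\Phi\big(f(b)-k\big)\le\int_{\frac12D}\Phi\big(f(t_D)-k\big)+\frac C\rho\int_{a_2}^b\!\int_{\frac12D}w(f-k)_+|\nabla f|.
\]
Summing over $D$ and using the Cauchy--Schwarz inequality and \eqref{eq:U}, we obtain
\[
\int_{\frac12B}\Phi\big(f(b)-k\big)\le\frac{C_n}{m}\alpha e+\frac{C_n}{\sqrt m}\gamma(|B|e)^{1/2}+Ce.
\]
Finally, $\Phi(f(b)-f_B(a))\le2\Phi(f(b)-k)+2C_m^2r_B^{-n}e$. The claim follows by fixing $m\ge16C_n^2$.
\end{proof}

\section{Local boundedness and continuity}

We now convert the integral estimates into pointwise ones.

\subsection{Local boundedness}
For $0\le f\in\cC(u)$, define
\[
Y(f,B,I)^2=r_B^{-n}e_f(B\times I)+\sup_{t\in I}\fint_Bf(t)^2.
\]

\begin{lemma}\label{lem:step}
There are constants $M_0$ and $N$ with the following property. Let $u$ be a weak solution in $B\times I$ and let $0\le f\in\cC(u)$, with $\ell_B(I)=M_0$ and $Y=Y(f,B,I)<\infty$. Let $I'$ have the same right endpoint as $I$ and satisfy $\ell_{\theta B}(I')=M_0$. Then $I'\subseteq I$ and
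\[
Y\big((f-NY)_+,\theta B,I'\big)\le Y/2.
\]
\end{lemma}

\begin{proof}
Write $I=[a,b]$ and let $M_0=2mT$, with an integer $m$ to be fixed. The first half of $I$, measured by $\ell_B$, contains an interval $[a',b']$ with $\ell_B(a',b')=T$ and $e_f(B\times[a',b'])\le r_B^nY^2/m$. By Lemma \ref{lem:clocks}(iii), $\ell_B(I')\le K+M_0/3\le M_0/2$, so $I'\subseteq[b',b]$.

Let $\rho=r_B\min\{1/2,T^{-1/\beta},m^{-1/2}\}$. Choose $N$, depending on $m$, so that $f_D(t)\le NY$ for all $t\in I$ and all balls $D\subseteq B$ of radius at least $\rho$. Put $h=(f-NY)_+$. By Lemma \ref{lem:clocks}(ii), $\ell_D(a',b')\ge T$ if $r_D=\rho$, so Lemma \ref{lem:weighted} applies to $U=\frac12B\times[b',b]$. Together with Theorem \ref{thm:poincare} on $[a',b']$, it gives
\[
\int_{\frac12B}h(b')^2+\frac1{r_B^2}\iint_Uwh^2\le\frac Cm r_B^nY^2,
\]
with $C$ independent of $m$. Now apply \eqref{eq:cacc} to $h$ from the time $b'$, with a cutoff that equals one on $\frac14B$ and is supported in $\frac12B$. We obtain $Y(h,\theta B,I')^2\le CY^2/m$, and it remains to take $m\ge4C$.
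\end{proof}

\begin{theorem}\label{thm:sup}
Let $u$ be a weak solution in $B\times[a,b]$, where $\ell_B(a,b)\ge2K$, and let $0\le f\in\cC(u)$. Then
\[
\esssup_{\frac12B}f(b)\le CY(f,B,[a,b]).
\]
\end{theorem}

\begin{proof}
Assume that the right-hand side is finite, and let $x\in\frac12B$ be a Lebesgue point of $f(b)$. Put $\rho=r_B\min\{1/2,M_0^{-1/\beta}\}$ and $B_j=B(x,\theta^j\rho)$. Let $I_j$ end at $b$ and satisfy $\ell_{B_j}(I_j)=M_0$. Then $I_0\subseteq[a,b]$ by Lemma \ref{lem:clocks}(ii). Starting from $k_0=0$, define
\[
Y_j=Y\big((f-k_j)_+,B_j,I_j\big)\quad\text{and}\quad k_{j+1}=k_j+NY_j.
\]
Lemma \ref{lem:step} gives $Y_j\le2^{-j}Y_0$. Hence $k_j\le2NY_0$ and $\fint_{B_j}(f(b)-2NY_0)_+^2\to0$. Therefore $f(x,b)\le2NY_0\le CY(f,B,[a,b])$.
\end{proof}

\subsection{Expansion of positivity}
Set $T_1=10K^2$.

\begin{lemma}\label{lem:expand}
Let $u\ge0$ be a weak solution in $B\times[a,b]$, where $T_1\le\ell_B(a,b)\le M$. If $\delta>0$ and
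\[
\big|\{x\in\tfrac18B:u(x,a)\ge1\}\big|\ge\delta|B|,
\]
then $u(b)\ge c_{\delta,M}>0$ almost everywhere in $\frac18B$.
\end{lemma}

\begin{proof}
Let $L\ge1$. Define $\Psi(v)=(-\log(v+e^{-L}))_+$ for $v\ge0$, and continue it affinely to $v<0$. Then $f=\Psi(u)\in\cC(u)$ and $0\le f\le L$. Since $\Psi''=(\Psi')^2$ almost everywhere on $(0,\infty)$, inequality \eqref{eq:chain} with a squared cutoff and Young's inequality give
\begin{equation}\label{eq:log}
e_f(\tfrac12B\times[a,b])\le Cr_B^n(L+M)\le C_Mr_B^nL.
\end{equation}
The function $f(a)$ vanishes where $u(a)\ge1$. Thus $f_{\frac12B}(a)\le(1-\delta')L$ for some $\delta'=\delta'(n,\delta)>0$. Put $h=(f-(1-\delta')L)_+$.

Choose $a'$ with $\ell_B(a,a')=7K^2$. By Lemma \ref{lem:clocks}(i), $\ell_{\frac12B}(a,a')\ge T$ and $\ell_{\frac14B}(a',b)\ge2K$. By \eqref{eq:trivial}, $\ell_{\frac12B}(a,b)\le2^{n+2}M$. We may therefore apply Theorem \ref{thm:poincare} in $\frac12B\times[a,t]$ for every $t\in[a',b]$. With \eqref{eq:log}, this shows that $Y(h,\frac14B,[a',b])\le C_M\sqrt L$. Theorem \ref{thm:sup} now gives
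\[
f(b)\le(1-\delta')L+C_M\sqrt L\quad\text{almost everywhere in }\tfrac18B.
\]
Fix $L$ so large that the right-hand side is at most $L-1$. Then $u(b)\ge(e-1)e^{-L}$ almost everywhere in $\frac18B$.
\end{proof}

\subsection{Decay of oscillation}
For $z=(x,t)$ and $r>0$, let $Q_r(z)=B(x,r)\times[\tau,t]$, where $\ell_{B(x,r)}(\tau,t)=2T_1$.

\begin{theorem}\label{thm:osc}
There is a constant $\mu\in(0,1)$ such that every bounded weak solution in $Q_r(z)$ satisfies
\begin{equation}\label{eq:osc}
\osc_{Q_{\theta^jr}(z)}u\le\mu^j\osc_{Q_r(z)}u,\qquad j=1,2,\dots.
\end{equation}
Moreover, if $a<a'<b$ and $\ell_B(a,a')\ge4K$, then every weak solution in $B\times[a,b]$ has a representative that is continuous in $B\times[a',b]$.
\end{theorem}

\begin{proof}
Write $Q_r(z)=B\times[\tau,t]$. By Lemma \ref{lem:clocks}(iii), the time interval of $Q_{\theta r}(z)$ has $\ell_B$-length at most $K+2T_1/3\le T_1$. Every time $s$ in it thus satisfies $T_1\le\ell_B(\tau,s)\le2T_1$. Normalize a nonconstant $u$ so that its essential infimum and supremum are $0$ and $2$. One of the functions $u(\tau)$ and $2-u(\tau)$ is at least one on half of $\frac18B$. Lemma \ref{lem:expand} gives \eqref{eq:osc} for $j=1$, and iteration gives it for all $j$.

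For the second statement, choose $a''$ with $\ell_B(a,a'')=2K$. By Lemma \ref{lem:clocks}(ii), we can apply Theorem \ref{thm:sup} to $|u|$ in all sufficiently small balls. Hence $u$ is locally bounded in $B\times[a'',b]$. Fix $(x,t)\in B\times[a',b]$. By the same lemma, there is $\rho>0$ such that all cylinders $Q_\rho(x,t')$ with $t'\in[t,b]$ lie in one compact subset of $B\times[a'',b]$. For each $j$, some $Q_{\theta^j\rho}(x,t')$ is a relative neighbourhood of $(x,t)$. By \eqref{eq:osc}, the essential oscillation of $u$ at $(x,t)$ is zero.
\end{proof}

\section{The characterization}

It remains to pass from the expansion of positivity to Harnack's inequality and to collect the results.

\subsection{A pointwise estimate}
We use two chains, one running backward in time through decreasing scales and one running forward through increasing scales. Lemma \ref{lem:clocks}(iii) bounds their durations independently of the number of links. Set $T_2=K(1+3K(1+T_1))$.

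\begin{lemma}\label{lem:point}
Let $u\ge0$ be a weak solution in $B\times[t_0,t_2]$, where $B=B(x_0,r)$. Suppose that $t_0<t_1<t_2$, $\ell_B(t_0,t_1)\ge2T_2$ and $2T_2\le\ell_B(t_1,t_2)\le M$. Then
\[
u(x_0,t_1)\le C_M\inf_{\frac18B}u(t_2).
\]
\end{lemma}

\begin{proof}
Define $t_*<t_1$ by $\ell_B(t_*,t_1)=T_2$. By Theorem \ref{thm:osc}, $u$ is continuous in $B\times[t_*,t_2]$. We may assume that $u(z_0)=1$, where $z_0=(x_0,t_1)$. Let $c_0\in(0,1)$ be the constant of Lemma \ref{lem:expand} for $\delta=(\theta/8)^n$ and $M=T_1$, and let $\rho_j=\theta^jr/32$.

Given $z_j=(x_j,s_j)$, choose $z_{j+1}\in Q_{\rho_j}(z_j)$ with $u(z_{j+1})>u(z_j)/c_0$, if such a point exists. We check that the cylinders stay in the region of continuity. Suppose that $z_0,\dots,z_J$ have been chosen, and let $\tau$ be the initial time of $Q_{\rho_J}(z_J)$. The balls $B_j=B(x_j,2\rho_j)$ are nested. By Lemma \ref{lem:clocks}(i) and (iii), the numbers $m_j=\ell_{B_j}(\tau,s_j)$ satisfy
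\[
m_J\le K(1+2T_1)\quad\text{and}\quad m_j\le K(1+2T_1)+K+\tfrac13m_{j+1}.
\]
Thus $m_0\le3K(1+T_1)$, and $\ell_B(\tau,t_1)\le T_2$. All the cylinders therefore lie in the compact set $\overline{B_0}\times[t_*,t_1]$, on which $u$ is bounded. The selection stops at some $J$, and then
\[
u(z_J)\ge c_0^{-J}\quad\text{and}\quad\sup_{Q_{\rho_J}(z_J)}u\le u(z_J)/c_0.
\]
Fix $k\ge1$ with $\mu^k\le c_0/2$, and put $D_i=B(x_J,\rho_i)$. By \eqref{eq:osc}, $u(s_J)\ge c_0^{-J}/2$ on $D_{J+k}$.

For the forward chain, let $\sigma_{J+k}=s_J$. For $i=J+k-1,\dots,0$, define $\sigma_i>\sigma_{i+1}$ by $\ell_{8D_i}(\sigma_{i+1},\sigma_i)=T_1$. The numbers $m_i'=\ell_{8D_i}(s_J,\sigma_i)$ satisfy $m_{J+k}'=0$ and $m_i'\le T_1+K+\frac13m_{i+1}'$. Since $8D_0\subseteq B$, it follows that $\ell_B(s_J,\sigma_0)\le T_2$. Hence $\sigma_0<t_2$ and
\[
T_1\le\ell_B(\sigma_0,t_2)\le M+T_2.
\]
Applying Lemma \ref{lem:expand} successively in the cylinders $8D_i\times[\sigma_{i+1},\sigma_i]$, we obtain
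\[
u(\sigma_0)\ge c_0^{J+k}c_0^{-J}/2=c_0^k/2\quad\text{on }D_0.
\]
The ball $D_0$ lies in $\frac18B$ and has radius $r/32$. One more application of Lemma \ref{lem:expand}, in $B\times[\sigma_0,t_2]$, completes the proof.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $w\in\cA_2$. The following conditions are equivalent.
\begin{enumerate}
\item The weight $w$ satisfies the scaling condition \eqref{eq:D}.
\item For every $\Lambda\ge1$ and every $A$ satisfying \eqref{eq:ell}, equation \eqref{eq:pde} satisfies the intrinsic Harnack inequality.
\item The equation $\partial_tu=\dive(w\nabla u)$ satisfies the intrinsic Harnack inequality.
\end{enumerate}
If \eqref{eq:Aq} with $q=2$ and \eqref{eq:D} hold with the constant $K$, then $T_0=T_0(n,K)$ and $H=H(n,\Lambda,K,\beta)$ in \textup{(ii)}, and weak solutions are continuous as in Theorem \ref{thm:osc}.
\end{theorem}

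\begin{proof}
Clearly (ii) implies (iii), and Theorem \ref{thm:nec} shows that (iii) implies (i).

Assume (i), and set $T_3=2^{n+2}K(1+2T_2)$ and $T_0=16T_3$. Let $u$, $B$ and $t_0<t_1<t_2$ be as in Definition \ref{def:harnack}. Every ball $B'$ of radius $r_B$ centred in $B$ lies in $2B$. Comparing both $\ell_B$ and $\ell_{B'}$ with $\ell_{2B}$ by \eqref{eq:trivial} and Lemma \ref{lem:clocks}(i), we get
\[
2^{-n-2}K^{-1}\ell_B(I)-1\le\ell_{B'}(I)\le2^{n+2}K(1+\ell_B(I)).
\]
In particular, $\ell_B(I)\ge T_3$ implies $\ell_{B'}(I)\ge2T_2$.

Let $x,y\in B$ and $m=\lfloor\ell_B(t_1,t_2)/T_3\rfloor\ge16$. Divide $[t_1,t_2]$ into $m$ intervals of equal $\ell_B$-length, which lies between $T_3$ and $2T_3$. Divide the segment from $x$ to $y$ into $m$ equal parts, each shorter than $r_B/8$. Applying Lemma \ref{lem:point} $m$ times, in balls of radius $r_B$ centred at the division points, gives $u(x,t_1)\le C^mu(y,t_2)$. This proves (ii).
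\end{proof}

Combining the theorem with Proposition \ref{prop:auto} gives a condition of purely Muckenhoupt type.

\begin{corollary}\label{cor:main}
Let $q=\min\{2,1+2/n\}$ and let $w\in\cA_q$ with constant $K$. Then every equation \eqref{eq:pde}--\eqref{eq:ell} satisfies the intrinsic Harnack inequality with $T_0=T_0(n,K)$ and $H=H(n,\Lambda,K)$, and the conclusions of Theorem \ref{thm:osc} hold.
\end{corollary}

\begin{remark}
Suppose that the slices $w(\cdot,t)$ are uniformly in $A_q$, with $q$ as in the corollary. Then $Mw\in\cA_q$ with the same constant for every $M\ge1$, and \eqref{eq:ell} holds with $Mw$ and $M\Lambda$ in place of $w$ and $\Lambda$. Since $T_0$ does not depend on $\Lambda$, Harnack's inequality holds with every positive waiting time, with a constant depending on that time. This recovers the Harnack inequality for the weights of \cite{CS84b} without their assumption on $w(x,\cdot)$.
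\end{remark}

\end{document}
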